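\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\intpr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Minimality of the Hopf map by symmetry]{A proof by symmetry that the
Hopf map minimizes the symplectic Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy $F=\frac12\int_{S^3}|\varphi^*\omega|^2$ of maps
$\varphi:S^3\to S^2$ is considered, $\omega$ being the area form of $S^2$.
Speight and Svensson showed that no map homotopic to the Hopf map has smaller
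energy, using Hodge theory and a sharp eigenvalue estimate for the Laplacian on
$1$-forms. An elementary proof is given here, in which no Laplacian, connection
or curvature appears. The sharp constant is obtained by rotating two orthogonal
planes of $\R^4$ and applying Cartan's formula. The extension to Berger spheres
is deduced directly from the round case.
\end{abstract}

\maketitle

\section{Introduction}

The symplectic Dirichlet energy of a map $\varphi$ from a compact Riemannian
manifold $M$ to a symplectic manifold $(N,\omega)$ is
$$F(\varphi)=\frac12\int_M|\varphi^*\omega|^2 .$$
For $N=S^2$ it is the quartic term of the Faddeev--Hopf model, the only term
which survives at infinite coupling. Speight and Svensson developed its
variational calculus in \cite{SS07}, where they found that the Hopf map
$\pi:S^3\to S^2$ is stable. They then proved the following global result.

\begin{theorem}[{\cite[Theorem 2.1 and Example 2.2]{SS11}}]\label{thm:SS}
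Let $S^3$ carry the round metric, or a Berger metric $g_t$ with $0<t<1$. Then
$F(\varphi)\geq F(\pi)$ for every smooth map $\varphi:S^3\to S^2$ homotopic to
$\pi$.
\end{theorem}

Their method is to bound the energy below by the Hopf invariant, a principle
which goes back to Arnold \cite{Arnold} and which Rivi\`ere \cite{Riviere} had
applied to other energies of the Hopf map. The whole difficulty is to get the
sharp constant. They choose a coexact primitive of $\varphi^*\omega$ by the
Hodge decomposition, and then quote the next estimate, together with its
version under a lower curvature bound.

\begin{theorem}[{\cite{GM}}]\label{thm:GM}
Every eigenvalue of the Hodge Laplacian on coexact $1$-forms on the unit
$3$-sphere is at least $4$.
\end{theorem}

There are several routes to Theorem \ref{thm:GM}. Gallot and Meyer \cite{GM}
and B\"ar \cite[Theorem 4.2]{Baer} use refinements of Bochner's method. Ikeda
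and Taniguchi \cite{IT} and Folland \cite{Folland} decompose the forms on a
sphere into irreducible representations and compute the whole spectrum. The
shortest route known to us uses an identity of Peralta-Salas and Slobodeanu
\cite[Proposition 1]{PS}: if $*\d\alpha=\lambda\alpha$ with $\lambda>0$, and
$\xi$ is a unit Hopf field with $\operatorname{curl}\xi=2\xi$, then
$\Delta(\alpha(\xi))=\lambda(\lambda-2)\alpha(\xi)$. Applied to three
orthonormal Hopf fields, this gives $\lambda\geq2$. Each of these routes
combines the spectral theory of an elliptic operator with a second order
computation. More recently, Guerra, Lamy and Zemas \cite{GLZ} proved that $\pi$
minimizes the full Faddeev--Hopf energy at large coupling, and Wang and Zhang
\cite{WZ} extended this to the whole stable range. The sharp curl--Sobolev
inequality of \cite{WZ} also implies the round case of Theorem \ref{thm:SS},
but it is a much deeper result.

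In this paper we prove Theorem \ref{thm:SS} without using any of these results.
We solve no differential equation and compute no Laplacian. The idea is that a
closed $2$-form which oscillates with frequency $k$ along a unit vector field
has, by Cartan's formula, a primitive at least $k$ times smaller than itself.
By symmetry, it is enough to find one form of frequency $k\geq2$ in each
nonzero, finite dimensional, rotation invariant space of exact $2$-forms. Such
a form exists because an exact form has integral zero over every great
$2$-sphere.

The use of Cartan's formula to produce primitives is classical, and polynomial
forms and rotation invariance are also the starting point of
\cite{IT,Folland}. What appears to be new is the argument with great
$2$-spheres, which replaces both the classification of the representations and
the computation of the eigenvalues. Apart from linear algebra, Fourier
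coefficients and the calculus of forms, we need only the homotopy invariance of
the Hopf invariant and the Weierstrass theorem in its $C^1$ form: on a closed
ball, a smooth function is a limit of polynomials, uniformly together with its
first derivatives \cite[Chapter II, \S4]{CH}.

\section{Global minimality}

Let $S^3$ be the unit sphere in $\R^4=\C^2$, and let $S^2$ be the sphere of
radius $1/2$ in $\C\times\R$, with area form $\omega$. Both are oriented by the
outward normal. The Hopf map is
$$\pi(z,w)=\big(\bar zw,\tfrac12(|z|^2-|w|^2)\big).$$
All maps and forms are smooth, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ denote
the $L^2$ product and norm of the round metric $g$ on $S^3$. The \emph{Hopf
invariant} of $\varphi:S^3\to S^2$ is
$$H(\varphi)=\int_{S^3}\alpha\wedge\d\alpha,\qquad
\text{where }\d\alpha=\varphi^*\omega .$$
Any primitive $\alpha$ may be used, and homotopic maps have the same invariant
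\cite[\S17]{BT}.

\begin{theorem}\label{thm:main}
Every map $\varphi:S^3\to S^2$ satisfies $F(\varphi)\geq|H(\varphi)|$, with
equality for $\varphi=\pi$. Hence $F(\varphi)\geq F(\pi)$ whenever $\varphi$ is
homotopic to $\pi$.
\end{theorem}

\begin{proof}
For the inequality we show that every real $1$-form $\alpha$ on $S^3$ satisfies
\begin{equation}\label{eq:main}
\Big|\int_{S^3}\alpha\wedge\d\alpha\Big|\leq\frac12\|\d\alpha\|^2 .
\end{equation}

\emph{Reduction to linear algebra.} Both sides are continuous in the $C^1$
norm. Extending $\alpha$ to $\R^4$ and approximating, we may therefore assume
that it is the restriction of a form with polynomial coefficients, say of
degree at most $\ell$. The differentials of all such restrictions, with complex
coefficients allowed, make up a finite dimensional space $V$ of exact $2$-forms
on $S^3$. By Stokes' theorem,
$$Q(\d\sigma,\d\tau)=\int_{S^3}\sigma\wedge\d\bar\tau$$
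is a well defined Hermitian form on $V$, and it can be computed from any smooth
primitive $\sigma$. Write $Q=\ip{A\,\cdot}{\cdot}$, with $A:V\to V$
self-adjoint. It suffices to show that each eigenvalue $\mu$ of $A$ satisfies
$|\mu|\leq\frac12$. Pullback by $SO(4)$ preserves $V$, $Q$ and the $L^2$
product, so it preserves the eigenspace $W$ of $\mu$.

\emph{A form of frequency at least two.} Take a nonzero $\beta\in W$. Every
tangent $2$-plane of $S^3$ is tangent to a great $2$-sphere, so $\beta$ has
nonzero restriction to some great $2$-sphere $\Sigma$. Write this restriction
as $f$ times the area form. Since $\beta$ is exact, $f$ has mean zero. Thus $f$
is not constant, and so it is not constant on some great circle of $\Sigma$.
Choose an orthonormal basis $e_1,\dots,e_4$ of $\R^4$ such that
$\Sigma\perp e_4$ and this circle is $\gamma(r)=e_1\cos r+e_2\sin r$.

Let $R_{r,s}\in SO(4)$ rotate the $(e_1,e_2)$-plane through the angle $r$ and
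the $(e_3,e_4)$-plane through the angle $s$. At the point $e_1$ we have
$$(R_{r,s}^*\beta)_{e_1}(e_2,e_3)
=\beta_{\gamma(r)}(\gamma'(r),e_3)\cos s
+\beta_{\gamma(r)}(\gamma'(r),e_4)\sin s .$$
The only frequencies of this function in $s$ are $\pm1$. It is not independent
of $r$, because at $s=0$ it equals $f(\gamma(r))$, up to a fixed sign. So it
has a nonzero Fourier coefficient of some index $(m,n)$ with $m\neq0$ and
$n=\pm1$. Integrating over the torus of angles, we obtain a form
$$\eta=\int_{T^2}e^{-i(mr+ns)}R_{r,s}^*\beta\;\d r\,\d s\ \in W$$
with $\eta_{e_1}(e_2,e_3)\neq0$ and $R_{r,s}^*\eta=e^{i(mr+ns)}\eta$.

\emph{The estimate.} Let $X$ be the vector field generating the flow
$s\mapsto R_{(\sgn m)s,\,ns}$. Both planes turn at unit speed, so $|X|=1$ on
$S^3$. Since $\eta$ is closed, Cartan's formula gives
$$\d(X\intpr\eta)=\mathcal{L}_X\eta=ik\eta,\qquad k=|m|+1\geq2 .$$
Using the primitive $(X\intpr\eta)/ik$ and the pointwise bound
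$|X\intpr\eta|\leq|\eta|$, we find that
$$|\mu|\,\|\eta\|^2=|Q(\eta,\eta)|
=\frac1k\Big|\int_{S^3}(X\intpr\eta)\wedge\bar\eta\Big|
\leq\frac12\|\eta\|^2 .$$
This proves \eqref{eq:main}.

\emph{Equality for the Hopf map.} Let
$\theta=\operatorname{Im}(\bar z\,\d z+\bar w\,\d w)$, the $1$-form dual to the
unit vector field $\xi=(iz,iw)$ along the fibres of $\pi$. Then
$$\pi^*\omega=\tfrac12\d\theta=*\theta .$$
Indeed, all three forms are invariant under the transitive action of $SU(2)$,
and at $(1,0)$ each equals $\d x\wedge\d y$, where $w=x+iy$. Taking
$\alpha=\theta/2$ gives $H(\pi)=\frac12\Vol(S^3)=F(\pi)$.
\end{proof}

The Berger spheres need no further estimate.

\begin{example}\label{ex:berger}
For $t>0$, the Berger metric $g_t=g+(t^2-1)\,\theta\otimes\theta$ rescales the
fibres of $\pi$ by $t$ and leaves their orthogonal complement unchanged. Its
volume form is $t$ times that of $g$. Expanding a $2$-form $\beta$ in a
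$g$-orthonormal coframe containing $\theta$ gives
$|\beta|_{g_t}^2=|\beta|^2+(t^{-2}-1)|\xi\intpr\beta|^2$. So the energy $F_t$
defined by $g_t$ is related to the round energy $F$ by
\begin{equation}\label{eq:berger}
F_t(\varphi)=tF(\varphi)+\frac{1-t^2}{2t}\,\|\xi\intpr\varphi^*\omega\|^2 .
\end{equation}
The last term vanishes for $\varphi=\pi$, and it is nonnegative when $t\leq1$.
Hence, if $0<t\leq1$ and $\varphi$ is homotopic to $\pi$, Theorem
\ref{thm:main} gives
$$F_t(\varphi)\geq tF(\varphi)\geq tF(\pi)=F_t(\pi).$$
This completes the proof of Theorem \ref{thm:SS}.
\end{example}

\begin{remark}
The range of $t$ cannot be enlarged. Choose $R\in SO(4)$ which does not
preserve the line field spanned by $\xi$, and put $\varphi=\pi\circ R$. Then
$\varphi$ is homotopic to $\pi$ and $F(\varphi)=F(\pi)$, but
$\xi\intpr\varphi^*\omega$ is not identically zero. By \eqref{eq:berger},
$F_t(\varphi)<F_t(\pi)$ for every $t>1$. A threshold of the same kind for the
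energy of Reeb fields on Sasakian $3$-manifolds is found in
\cite[Theorem 1]{PS}.
\end{remark}

\begin{remark}
If $\alpha\neq0$ and $*\d\alpha=\lambda\alpha$ with $\lambda\neq0$, then
\eqref{eq:main} reads $|\lambda|\geq2$. Since $\Delta=(*\d)^2$ on coexact
$1$-forms, Theorem \ref{thm:GM}, which is the input to the original proof, is a
consequence of this one.
\end{remark}

\end{document}
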